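\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Polyharmonic curves in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the triharmonic curves in space forms of arbitrary dimension and, for every $r\geq 2$, the $r$-harmonic curves in $3$-dimensional space forms. No assumption is made on their Frenet curvatures. Apart from geodesics, the only solutions are the members of an explicit one-parameter family of helices in the $3$-sphere. In the last section we show that, for every $r$, an $r$-harmonic Hopf cylinder in a Bianchi-Cartan-Vranceanu space has constant mean curvature.
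\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma:I\to M$ be a curve in a Riemannian manifold and put $T=\gamma'$. For $r\geq2$, the \emph{$r$-energy} of $\gamma$ is
\[
E_r(\gamma)=\frac12\int_I|\nabla_T^{r-1}T|^2\,ds\,.
\]
Its Euler-Lagrange equation is (see \cite{Maeta2,MP})
\begin{equation}\label{EL}
\nabla_T^{2r-1}T+\sum_{j=0}^{r-2}(-1)^jR\big(\nabla_T^{2r-3-j}T,\nabla_T^jT\big)T=0\,.
\end{equation}
An \emph{$r$-harmonic curve} is a solution of \eqref{EL} which is \emph{parametrized by arc length}. These curves are the $1$-dimensional $r$-harmonic submanifolds. They are called biharmonic if $r=2$ and triharmonic if $r=3$, and they are \emph{proper} if they are not geodesics. Since $E_r$ depends on the parametrization, the condition $|T|=1$ makes \eqref{EL} overdetermined.

We denote by $M^n(c)$ the complete, simply connected space form of curvature $c$, so that $R(X,Y)Z=c(\langle Y,Z\rangle X-\langle X,Z\rangle Y)$. We write $\kappa=|\nabla_TT|$ for the curvature of $\gamma$ and $\sigma$ for its torsion, i.e., its second Frenet curvature. A \emph{helix} is a curve all of whose Frenet curvatures are constant. Equivalently, all the functions $\langle\nabla^i_TT,\nabla^j_TT\rangle$ are constant.

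A biharmonic curve always has constant curvature, and this fact is the starting point of the classification of biharmonic curves in spheres \cite{CMO}. For $r\geq3$ there is no such general principle: Montaldo and P\'ampano \cite{MP} found a surface carrying a triharmonic curve with $\kappa=\sqrt5/s$. Montaldo and Ratto then asked under which assumptions an $r$-harmonic curve must be a helix \cite[Problem 6.1]{MR}.

The question has remained open even in space forms. For $c=0$, Maeta \cite{Maeta1} proved that $r$-harmonic curves are straight lines. His conjecture that the same rigidity holds for submanifolds of any dimension was recently disproved in \cite{FLY}. For $c\neq0$ and $r=3$ we have:

\begin{theorem}[\cite{MP}]
A triharmonic curve in $M^2(c)$ has constant curvature. A proper triharmonic curve in $M^3(c)$ has constant curvature if and only if it has constant torsion.
\end{theorem}

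Helices themselves were studied by Maeta \cite{Maeta2} and by Branding, who proved:

\begin{theorem}[\cite{B1,B2}]
A non-geodesic helix in $M^3(c)$ is $r$-harmonic if and only if
\begin{equation}\label{helix}
(\kappa^2+\sigma^2)^2=c\,\big((r-1)\kappa^2+\sigma^2\big)\,.
\end{equation}
Moreover, a triharmonic helix in a sphere of any dimension lies in a totally geodesic sphere of dimension at most $3$.
\end{theorem}

As observed in \cite{B2}, what is missing for a classification of triharmonic curves in spheres is the case of non-constant curvature. The same paper conjectures that \eqref{EL} has solutions with $\kappa=a/s^{r-2}$, $a\neq0$.

The purpose of this paper is to settle the classification for $r=3$ in all dimensions, and in dimension $3$ for all $r$. Direct elimination in the Frenet equations is not practicable for general $r$. Instead, we continue the functions $\langle\nabla^i_TT,\nabla^j_TT\rangle$ to complex values of the arc length and rescale near the points where they are large, in the spirit of Zalcman's lemma \cite{Z}. An argument of Bott \cite{Bott} reduces the study of the limits to that of self-similar solutions, which is a problem of linear algebra.

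The results are stated in Section~\ref{sec-results}. Section~\ref{sec-prel} contains the tools which are valid for all $r$ and $n$, and the proofs are completed in Sections~\ref{sec-tri} and \ref{sec-three}. Section~\ref{sec-hopf} deals with Hopf cylinders.

\section{Statement of the results on polyharmonic curves}\label{sec-results}

We have two main theorems.

\begin{theorem}\label{th-tri}
Every triharmonic curve in $M^n(c)$, $n\geq2$, is a helix.
\end{theorem}

\begin{theorem}\label{th-three}
Let $r\geq2$. Every $r$-harmonic curve in $M^2(c)$ or $M^3(c)$ is a helix.
\end{theorem}

To turn them into a classification we use the following extension of Branding's results to all orders and dimensions.

\begin{proposition}\label{prop-helix}
Let $r,n\geq2$. A non-geodesic helix in $M^n(c)$ is $r$-harmonic if and only if it lies in a totally geodesic submanifold of dimension at most $3$ and satisfies \eqref{helix}. In particular, this requires $c>0$.
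\end{proposition}

\begin{corollary}\label{cor-class}
Assume that $r=3$ or $n\leq3$.
\begin{itemize}
\item[\rm(i)] If $c\leq0$, every $r$-harmonic curve in $M^n(c)$ is a geodesic.
\item[\rm(ii)] If $c>0$, the proper $r$-harmonic curves in $M^n(c)$ are precisely the helices in totally geodesic spheres of dimension at most $3$ with
\[
\kappa^2=c\,x\,\big(1+(r-2)x\big)\,,\qquad \sigma^2=c\,(1-x)\big(1+(r-2)x\big)\,,\qquad 0<x\leq1\,.
\]
\end{itemize}
\end{corollary}

Here $x=\kappa^2/(\kappa^2+\sigma^2)$, and $x=1$ corresponds to a circle. We shall also need an a priori estimate, which holds without restrictions on $r$ and $n$.

\begin{proposition}\label{prop-bound}
Every $r$-harmonic curve in $M^n(c)$ extends to an $r$-harmonic curve defined on $\R$. It satisfies $|\nabla_T^jT|\leq C|c|^{j/2}$ for $1\leq j\leq 2r-2$, where $C$ depends only on $r$.
\end{proposition}

\begin{remark}
Since $\kappa^2$ is real analytic, Proposition~\ref{prop-bound} shows that for $r\geq3$ no space form contains an $r$-harmonic curve with $\kappa=a/s^{r-2}$, $a\neq0$. This says nothing about the conjecture of \cite{B2} in other ambient manifolds.
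\end{remark}

\begin{remark}
When both $r\geq4$ and $n\geq4$ we prove only Propositions~\ref{prop-helix} and \ref{prop-bound}. We do not know whether, in that range, every $r$-harmonic curve is a helix.
\end{remark}

\section{Preliminaries}\label{sec-prel}

By Maeta's theorem we may assume that $c\neq0$. We set $N=2r-1$ and denote by $x\cdot y$ the standard complex \emph{bilinear} form on $\C^n$.

We express $T$ in a parallel orthonormal frame along $\gamma$ and put $u=\sqrt c\,T\in\C^n$. Then $u\cdot u=c$, and \eqref{EL} becomes
\begin{equation}\label{E}
u^{(N)}+\sum_{j=0}^{N-2}(-1)^j\,(u\cdot u^{(j)})\,u^{(N-2-j)}=0\,.
\end{equation}
A \emph{solution} will mean any holomorphic solution of \eqref{E}, with no condition on $u\cdot u$. Solutions are preserved by $O(n,\C)$ and by the rescalings $u(s)\mapsto\lambda u(s_0+\lambda s)$.

The \emph{Gram matrix} of a solution is $G=(G_{ij})$, where $G_{ij}=u^{(i)}\cdot u^{(j)}$ and $0\leq i,j\leq N-1$. It is a trajectory of the polynomial vector field $V$ on complex symmetric matrices defined by
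\begin{equation}\label{V}
V(G)_{ij}=G_{i+1,j}+G_{i,j+1}\,,\qquad G_{Nj}=G_{jN}:=-\sum_{l=0}^{N-2}(-1)^lG_{0l}\,G_{N-2-l,j}\,.
\end{equation}
Conversely, a symmetric matrix of rank $k$ is the Gram matrix of $N$ vectors spanning $\C^k$, so every trajectory comes from a solution. An $r$-harmonic curve is a helix if and only if its trajectory is constant.

We give $G_{ij}$ the weight $i+j+2$ and define
\[
(\lambda*G)_{ij}=\lambda^{i+j+2}G_{ij}\,,\qquad \|G\|=\max_{i,j}|G_{ij}|^{1/(i+j+2)}\,.
\]
If $G(s)$ is a trajectory, then so is $\lambda*G(s_0+\lambda s)$. Since $\{\|G\|=1\}$ is compact, there is $\delta=\delta(r)>0$ such that
\begin{equation}\label{exist}
G \text{ is holomorphic, with } \|G\|\leq2\|G(s_0)\|\,,\ \text{ on the disc } |s-s_0|<\delta/\|G(s_0)\|\,.
\end{equation}

\begin{proof}[\bf Proof of Proposition~\ref{prop-bound}]
We claim that $\|G\|\leq C(r)\sqrt{|c|}$ at every point of every $r$-harmonic curve. Otherwise, there are curves in space forms of curvature $c_k$, and points $s_k$, at which $\rho_k=\|G(s_k)\|$ satisfies $c_k/\rho_k^2\to0$. A subsequence of the rescaled trajectories $\rho_k^{-1}*G(s_k+s/\rho_k)$ converges near $s=0$ to a trajectory $G$ with $\|G(0)\|=1$ and $G_{00}\equiv0$.

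For real $s$ this limit is real and semidefinite, so its row of index $0$ vanishes identically. By \eqref{V}, if one row vanishes identically then so does the next. Hence $G=0$, a contradiction.

The claim gives the estimates. By \eqref{exist} it also shows that the components of $T$ extend to $\R$, where $|T|=1$ by analyticity. They determine the extension of $\gamma$.
\end{proof}

Next, we write down Noether's conservation law for the isometry group (see \cite{GH} for general higher order problems). Given a solution, put
\[
p=u^{(N-1)}\,,\qquad \Omega=\sum_{j=0}^{N-2}(-1)^j\,u^{(N-2-j)}\,(u^{(j)})^\top\,.
\]
Since $N$ is odd, the matrix $\Omega$ is skew-symmetric. Equation \eqref{E} reads $p'=-\Omega u$, and the sum $\Omega'$ telescopes to $pu^\top-up^\top$. These two identities say that
\begin{equation}\label{Lax}
\mu'=[B,\mu]\,,\qquad\text{where}\quad \mu=\begin{pmatrix}0&-p^\top\\ p&\Omega\end{pmatrix},\quad B=\begin{pmatrix}0&-u^\top\\ u&0\end{pmatrix}.
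\end{equation}
Thus $\tr\mu^l$ is constant along solutions. It is a polynomial in $G$, homogeneous of weight $lN$.

Let $\cN_n$ be the set of symmetric matrices $G$ such that:
\begin{itemize}
\item $G$ has rank at most $n$;
\item $\tr\mu^l=0$ for all $l\geq1$, that is, $\mu$ is nilpotent;
\item $G_{00}$ vanishes identically along the trajectory through $G$.
\end{itemize}
This is an algebraic set, invariant under $*$ and under the local flow of $V$.

\begin{lemma}\label{lem-limit}
Let $G_k$ be values of the analytic continuation of the Gram matrix of a fixed $r$-harmonic curve in $M^n(c)$. If $\rho_k\to\infty$ and $\rho_k^{-1}*G_k\to G_\infty$, then $G_\infty\in\cN_n$.
\end{lemma}

\begin{proof}
The set $\cN_n$ is defined by the minors of order $n+1$, the polynomials $\tr\mu^l$, and the derivatives $V^l(G_{00})$, $l\geq0$. Each of these is homogeneous of positive weight and is constant along the given trajectory.
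\end{proof}

Let $E(G)_{ij}=(i+j+2)G_{ij}$ be the generator of the action $*$. We say that $G\neq0$ is \emph{self-similar of type} $\theta\in\{0,1\}$ if $V(G)=-\theta E(G)$. The following lemma is an instance of Bott's vanishing theorem \cite{Bott}. We include the proof because our cones are weighted and may be singular.

\begin{lemma}\label{lem-Bott}
Let $\cC$ be an algebraic set which contains a nonzero matrix and is invariant under $*$ and under the flow of $V$. Then $\cC$ contains a self-similar matrix.
\end{lemma}

\begin{proof}
We may assume that $\cC$ is minimal with these properties. Its components and its singular locus are invariant, so $\cC^*=\cC\setminus\{0\}$ is a connected complex manifold, say of dimension $d+1$. If $V(G)=aE(G)$, then $V(\lambda*G)=\lambda aE(\lambda*G)$. Hence it suffices to find a point of $\cC^*$ where $V$ and $E$ are dependent. Suppose there is none, so that $d\geq1$.

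Let $W$ be a common multiple of the weights, and put
\[
F=\big(G_{ij}^{W/(i+j+2)}\big)_{i,j}\,,\qquad \alpha=\partial\log|F|^2\,,\qquad S=\{G\in\cC^*:|F|=1\}\,.
\]
Then $S$ is a compact manifold, $\alpha$ is invariant under $*$, and $\alpha(E)=W$. Up to a constant factor, $d\alpha$ is the pull-back of the Fubini-Study form by the map $[F]$. The fibers of $[F]$ are finite unions of orbits, so $[F]$ has generic rank $d$. Therefore
\begin{equation}\label{pos}
\int_S\alpha\wedge(d\alpha)^d\neq0\,.
\end{equation}

Since $V$ and $E$ are independent, there is a smooth $(1,0)$-form $\beta$ on $\cC^*$ with $\beta(E)=W$ and $\beta(V)=0$. We can take it invariant under $*$: we average over $|\lambda|=1$ and extend from $S$ using $\lambda>0$. The forms $\eta=\alpha-\beta$, $d\alpha$ and $d\beta$ are horizontal, that is, they are annihilated by $E$ and $\bar E$. A horizontal form has holomorphic degree at most $d$ and total degree at most $2d$.

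It follows that $(d\beta)^d=(\bar\partial\beta)^d$. This form vanishes, because $\iota_V\bar\partial\beta=-\bar\partial(\beta(V))=0$ and $V$ is not a multiple of $E$. Now let $\Theta=\sum_{j=0}^{d-1}(d\alpha)^j\wedge(d\beta)^{d-1-j}$. Then
\[
\alpha\wedge(d\alpha)^d-\beta\wedge(d\beta)^d=\eta\wedge(d\alpha)^d+d\beta\wedge\eta\wedge\Theta-d(\beta\wedge\eta\wedge\Theta)\,.
\]
The first two terms on the right are horizontal of degree $2d+1$, hence zero. So $\alpha\wedge(d\alpha)^d$ is exact, which contradicts \eqref{pos}.
\end{proof}

We now describe the self-similar matrices in $\cN_n$.

\begin{lemma}\label{lem-normal}
Let $G\in\cN_n$ be self-similar of type $\theta$ and of rank $k$. There are a skew-symmetric $k\times k$ matrix $A$ and a cyclic vector $u_0$ for $A$, with $u_0\cdot u_0=0$, such that $G$ is the Gram matrix of the solution
\[
e^{sA}u_0\ \text{ at } s=0\quad(\theta=0)\,,\qquad\qquad s^{A-1}u_0\ \text{ at } s=1\quad(\theta=1)\,.
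\]
At that point $u^{(j)}=\phi_j(A)u_0$, where $\phi_j(z)=\prod_{l=1}^j(z-\theta l)$. Moreover, $k\geq3$.
\end{lemma}

\begin{proof}
Choose $u_0,\dots,u_{N-1}$ spanning $\C^k$ with Gram matrix $G$, and define $u_N$ by \eqref{E}. Self-similarity means that the vectors $w_j=u_{j+1}+\theta(j+1)u_j$ satisfy $w_i\cdot u_j+u_i\cdot w_j=0$. Consequently $Au_j=w_j$ defines a skew-symmetric linear map, and $u_j=\phi_j(A)u_0$ for $j\leq N$.

Thus the stated function satisfies \eqref{E} at the base point. By the symmetries of \eqref{E} it does so everywhere. Finally, $u_0\neq0$ is orthogonal to both $u_0$ and $Au_0$, so these two vectors cannot span $\C^k$.
\end{proof}

\begin{lemma}\label{lem-equil}
If $\theta=0$ in Lemma~\ref{lem-normal}, then $A$ is nilpotent, $\mu=0$ and $k\leq r-1$.
\end{lemma}

\begin{proof}
Put $g_j=u_0\cdot A^ju_0$, which vanishes for odd $j$, and consider the odd polynomial
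\[
L(z)=z^N+\sum_{j=0}^{N-2}g_j\,z^{N-2-j}\,.
\]
By \eqref{E}, the characteristic polynomial $m$ of $A$ divides $L$.

The matrix $\mu(s)$ is obtained from $\mu(0)$ by conjugating with $\operatorname{diag}(1,e^{sA})$. So, by \eqref{Lax}, $\mu=\mu(0)$ commutes with
\[
K=\begin{pmatrix}0&u_0^\top\\-u_0&A\end{pmatrix}.
\]
The characteristic polynomial $q$ of $K$ satisfies
\[
\frac{q(z)}{m(z)}=z+u_0\cdot(z-A)^{-1}u_0=z+\sum_{j\geq0}g_jz^{-j-1}\,.
\]
Let $\pi_j$ be the polynomial part of $z^jq/m$. Then $\pi_0=z$, $\pi_{j+1}=z\pi_j+g_j$ and $\pi_{N-1}=L$. If $e_0$ is the first basis vector, induction gives $A^ju_0=-\pi_j(K)e_0$. Hence $e_0$ is cyclic for $K$, and $\mu e_0=A^{N-1}u_0=-L(K)e_0$. We conclude that $\mu=-L(K)$.

Since $\mu$ is nilpotent, every root of $q$ is a root of $L$. The same is true of $0$ and of the roots of $m$. Therefore the rational function
\[
f=\frac{z^{N-1}q}{mL}=1+O(z^{-N-1})\qquad(z\to\infty)
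\]
has at most $N$ distinct zeros and poles. As in the proof of the Mason-Stothers theorem, we pass to $f'/f$. It has at most $N$ poles, all simple, and it is $O(z^{-N-2})$. Thus $f'=0$ and $z^{N-1}q/m=L$.

This forces $g_j=0$ for $j\geq N-1$. So $A^{N-1}u_0$ is orthogonal to $\C^k$, whence $A^{N-1}=0$, $m=z^k$ and $k\leq N-1$. Now $L=z^{N-1-k}q$, which gives $\mu=0$. Also $g_{k-1}\neq0$, since $A^{k-1}u_0\neq0$. The polynomial $L$ contains the term $g_{k-1}z^{N-1-k}$ and is divisible by $z^k$. Hence $2k\leq N-1$.
\end{proof}

\section{Proof of Theorem~\ref{th-tri} and Proposition~\ref{prop-helix}}\label{sec-tri}

\begin{lemma}\label{lem-tri}
If $r=3$, then $\cN_n=\{0\}$ for every $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-Bott} it is enough to exclude self-similar matrices. Type $0$ would give $3\leq k\leq2$, by Lemmata~\ref{lem-normal} and \ref{lem-equil}.

For type $1$, put $g=u_0\cdot A^2u_0$. Then $G_{00}=G_{01}=0$, $G_{02}=g$ and $G_{03}=-6g$. So \eqref{E} says that the characteristic polynomial $m$ of $A$ divides
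\[
\phi_5(z)+g(z+5)=zQ(z)-15P(z)\,,
\]
where
\[
P=z^4+15z^2+8-g/3\,,\qquad Q=z^4+85z^2+274+g\,.
\]
As $A$ is skew-symmetric, $m$ is even or odd. Hence it divides both $P$ and $zQ$.

If $P(0)\neq0$, then $m$ divides $Q-P$, which has degree $2$. If $P(0)=0$, then $g=24$ and $P=z^2(z^2+15)$. In this case $Q$ takes the values $298$ and $-752$ at the roots of $P$, so $m$ divides $z$. Both conclusions contradict $\deg m=k\geq3$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th-tri}]
Consider the largest disc, centered at a point of $I$, on which the Gram matrix $G$ is holomorphic. If $\|G\|$ were unbounded there, Lemma~\ref{lem-limit} would give a matrix of norm $1$ in $\cN_n$, against Lemma~\ref{lem-tri}. So $G$ is bounded, and by \eqref{exist} the disc is $\C$. By Liouville's theorem $G$ is constant.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop-helix}]
In a parallel frame, a helix of Frenet rank $k$ has $T=e^{sA}T_0$. Here $A$ is its real skew-symmetric $k\times k$ Frenet matrix and $T_0$ is cyclic, so the eigenvalues of $A$ are simple. Put $m_j=|A^jT_0|^2$. Equation \eqref{EL} holds if and only if, for each nonzero eigenvalue $\pm i\sqrt t$ of $A$,
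\begin{equation}\label{Descartes}
t^{r-1}=c\sum_{j=0}^{r-2}m_j\,t^{r-2-j}\,.
\end{equation}
This equation has no positive root if $c\leq0$, and exactly one if $c>0$. Therefore a proper $r$-harmonic helix has $c>0$ and $k\leq3$, and it lies in a totally geodesic submanifold of dimension $k$.

For any non-geodesic helix with $k\leq3$ we have $t=\kappa^2+\sigma^2$, $m_0=1$ and $m_j=\kappa^2t^{j-1}$ for $j\geq1$. Then \eqref{Descartes} is equivalent to \eqref{helix}.
\end{proof}

\section{Proof of Theorem~\ref{th-three}}\label{sec-three}

The case $n=2$ is contained in the case $n=3$, so we work in $\C^3$. Write $\Omega v=\omega\times v$ and $J_\pm=\omega\pm p$. Then \eqref{Lax} reads $p'=u\times\omega$ and $\omega'=u\times p$, that is,
\begin{equation}\label{J}
J_\pm'=\pm\,u\times J_\pm\,.
\end{equation}
The number
\[
\cI(u)=|J_+\cdot J_+|+|J_-\cdot J_-|
\]
is constant along a solution and invariant under $O(3,\C)$. Under rescaling it is multiplied by $|\lambda|^{2N}$. The characteristic polynomial of $\mu$ is $z^4+(p\cdot p+\omega\cdot\omega)z^2+(p\cdot\omega)^2$, so $\mu$ is nilpotent if and only if $\cI(u)=0$.

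For large $r$ the set $\cN_3$ is no longer trivial. We call \emph{null parabola} a solution $u=e^{sA}u_0$ in $\C^3$ with $\mu=0$, where $A$ is skew-symmetric and nilpotent, and $u_0$ is cyclic with $u_0\cdot u_0=0$. It is a quadratic polynomial, and $u,u',u''$ is a basis. Moreover
\[
u\cdot u=u\cdot u'=u''\cdot u''=0\,,
\]
while $u\cdot u''=-u'\cdot u'$ is a nonzero constant.

\begin{lemma}\label{lem-self}
Every self-similar matrix in $\cN_3$ is the Gram matrix of a null parabola.
\end{lemma}

\begin{proof}
For type $0$ this follows from Lemmata~\ref{lem-normal} and \ref{lem-equil}. We show that type $1$ does not occur.

Let $u=s^{A-1}u_0$ be as in Lemma~\ref{lem-normal}, with $k=3$. Write $Av=w\times v$ and put $\lambda=w\cdot u_0$. Choose $a$ with $a^2=-w\cdot w$ and $\re a\geq0$. The characteristic polynomial of $A$ is $z^3-a^2z$. Since $u_0\cdot u_0=0$, we have
\begin{equation}\label{cross}
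u_0\times Au_0=-\lambda u_0\,,\qquad u_0\times A^2u_0=-\lambda Au_0\,.
\end{equation}
In particular $\lambda\neq0$, because $u_0$ and $Au_0$ are independent.

We evaluate all quantities at $s=1$. We have $p=\phi(A)u_0$, where $\phi(z)=\prod_{l=1}^{N-1}(z-l)$, and $p\neq0$ because $\phi(0)\neq0$. Since $J_\pm(s)=s^{A-N}J_\pm(1)$, equation \eqref{J} gives
\[
(w\mp u_0)\times J_\pm=NJ_\pm\,.
\]
If $J_\pm\neq0$, this implies $(w\mp u_0)\cdot(w\mp u_0)=-N^2$, i.e., $a^2\pm2\lambda=N^2$. As $\lambda\neq0$, exactly one of $J_+,J_-$ is nonzero. Replacing $u$ by $-u$ interchanges them, so we may assume that $J_-=0$. Then
\[
2\lambda=N^2-a^2\,,\qquad (w-u_0)\times p=Np\,.
\]

Write $p=x_0u_0+x_1Au_0+x_2A^2u_0$. By \eqref{cross}, the components of the last equation along $A^2u_0$ and $u_0$ give $x_1=Nx_2$ and $x_0=\lambda x_2$. Therefore
\begin{equation}\label{congr}
\phi(z)\equiv x_2\,(z^2+Nz+\lambda)\pmod{z^3-a^2z}\,.
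\end{equation}
If $a\neq0$, we evaluate \eqref{congr} at $-a$ and at $0$, and we divide:
\[
\prod_{l=1}^{N-1}\Big(1+\frac al\Big)=\frac{N-a}{N+a}\,.
\]
The left side has modulus greater than $1$ and the right side has modulus at most $1$, which is absurd. If $a=0$, then \eqref{congr} gives $\phi'(0)/\phi(0)=2/N$, whereas this ratio is negative.
\end{proof}

The next lemma is where we use that $u\cdot u$ is constant near a null parabola.

\begin{lemma}\label{lem-isol}
Let $G_*$ be the Gram matrix of a null parabola. There are a neighborhood $\mathcal U$ of $G_*$ and a constant $C$ with the following property. If $u$ is a solution in $\C^3$ with $u\cdot u$ constant and $G(0)\in\mathcal U$, then $u(0),u'(0),u''(0)$ is a basis and
\[
u^{(N-1)}(0)=\sum_{i=0}^2a_i\,u^{(i)}(0)\,,\qquad |a_i|^2\leq C\,\cI(u)\,.
\]
\end{lemma}

\begin{proof}
The upper left $3\times3$ block of $G_*$ is invertible, which gives the first assertion. Suppose that the estimate fails, with $C=k$, for solutions $u_k$ such that $G_k(0)\to G_*$. In this proof $u$ denotes the null parabola.

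At an invertible matrix the map $X\mapsto X^\top X$ is a submersion, and its fibers are the $O(3,\C)$-orbits. So, after applying elements of $O(3,\C)$, we may assume that $u_k^{(i)}(0)\to u^{(i)}(0)$ for $i\leq2$. The same then holds for $i\leq N-1$, because the products with this basis converge. Thus $u_k\to u$ uniformly on a disc.

Let $J_{\pm,k}$ and $p_k$ be the vectors associated with $u_k$, and put $\varepsilon_k=|J_{+,k}(0)|+|J_{-,k}(0)|$. By assumption $\varepsilon_k>0$ and $\cI(u_k)/\varepsilon_k^2\to0$. By \eqref{J}, a subsequence of $J_{\pm,k}/\varepsilon_k$ converges to functions $j_\pm$, not both zero, such that
\[
j_\pm'=\pm\,u\times j_\pm\,,\qquad j_\pm\cdot j_\pm=0\,.
\]
Differentiating the constant $u_k\cdot u_k$ exactly $2N-3$ times, we obtain
\[
\sum_{i=0}^{N-2}\binom{2N-3}{i}\,u_k^{(i)}\cdot p_k^{(N-2-i)}=0\,.
\]
We divide by $\varepsilon_k$ and pass to the limit. If $v$ is any function with $v^{(N-1)}=j_+-j_-$, the result is $(u\cdot v)^{(2N-3)}=0$. Hence $u\cdot v$ is a polynomial.

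As in \eqref{cross}, we have $u\times u'=\nu u$ and $u\times u''=\nu u'$ for a constant $\nu\neq0$. Using these identities, one checks that a basis of solutions of $j'=\pm u\times j$ consists of
\[
u''\pm\nu u\qquad\text{and}\qquad e^{bs}P_b\,,\quad P_b=u''-bu'+\tfrac12b^2u\,,\quad b^2=\mp2\nu\,.
\]
An $(N-1)$-fold primitive of $e^{bs}P_b$ is $e^{bs}(b+D)^{1-N}P_b$, where $D=d/ds$ and
\[
(b+D)^{1-N}P_b=b^{1-N}\Big(P_b-\frac{N-1}{b}\,DP_b+\frac{N(N-1)}{2b^2}\,D^2P_b\Big)\,.
\]
The product of this primitive with $u$ equals
\[
\frac{N(N+3)}4\,b^{1-N}(u\cdot u'')\,e^{bs}\neq0\,.
\]
The four exponents $b$ are distinct and nonzero, while $u\cdot v$ is a polynomial. It follows that $j_\pm$ is a constant multiple of $u''\pm\nu u$. But $(u''\pm\nu u)\cdot(u''\pm\nu u)=\pm2\nu\,u\cdot u''\neq0$. Hence $j_+=j_-=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop-poly}
Every trajectory in $\cN_3$ is polynomial in $s$.
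\end{proposition}

\begin{proof}
Let $\cC\neq\{0\}$ be an irreducible component of $\cN_3$. It is invariant under $*$ and under the flow. By Lemmata~\ref{lem-Bott} and \ref{lem-self}, it contains the Gram matrix $G_*$ of a null parabola. On $\cC$ we have $\cI=0$, so Lemma~\ref{lem-isol} shows that the entries $G_{N-1,j}$ vanish on a neighborhood of $G_*$ in $\cC$. By irreducibility they vanish on $\cC$. Then \eqref{V} is a nilpotent linear system for the remaining entries.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th-three}]
Let $u$ and $G$ correspond to the given curve. By Proposition~\ref{prop-bound}, $G$ is bounded on $\R$. Let $t^*$ be the supremum of the numbers $t$ such that $G$ extends to a bounded holomorphic function on $|\im s|<t$. By \eqref{exist}, $t^*>0$. The function $u$ also extends to $|\im s|<t^*$, since \eqref{E} is a linear equation with coefficients $G_{0j}$. For $0<t<t^*$ put
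\[
\Psi(t)=\sup_{|\im s|<t}\big(t-|\im s|\big)^{1/2}\,\|G(s)\|<\infty\,.
\]
We claim that
\begin{equation}\label{claim}
\Psi(t)\leq C(1+t)^N\,.
\end{equation}

The theorem follows from this claim. Indeed, if $t^*<\infty$, then \eqref{claim} gives $\|G(s)\|\leq C'd^{-1/2}$ on the lines $|\im s|=t^*-d$. For small $d$ the discs in \eqref{exist} centered on these lines have radius greater than $2d$, which contradicts the definition of $t^*$. So $t^*=\infty$, and \eqref{claim} shows that $G$ has polynomial growth. Thus $G$ is a polynomial. Being bounded on $\R$, it is constant.

Suppose that \eqref{claim} is false, so that $\Psi(t_k)/(1+t_k)^N\to\infty$ for some sequence $t_k$. Choose points $s_k$ at which at least half of the supremum is attained. Since $G$ is real on $\R$, we may assume that $y_k=\im s_k\geq0$. Put
\[
d_k=t_k-y_k\,,\qquad \rho_k=\|G(s_k)\|\,,\qquad R_k=d_k\rho_k\,.
\]
Then
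\begin{equation}\label{pick}
\frac{\rho_k}{(1+t_k)^{N-1}}\to\infty\,,\qquad \|G(s)\|\leq2\rho_k\Big(\frac{d_k}{t_k-|\im s|}\Big)^{1/2}\quad\text{for } |\im s|<t_k\,.
\end{equation}
As $G$ is bounded near $\R$, the numbers $y_k$ are eventually bounded away from $0$. We pass to subsequences without further mention.

\smallskip
\textbf{Case $R_k\leq R<\infty$.}
The trajectories $G^k(\xi)=\rho_k^{-1}*G(s_k+\xi/\rho_k)$ have $\|G^k(0)\|=1$. By Lemma~\ref{lem-limit} and Proposition~\ref{prop-poly}, they converge to a nonzero polynomial trajectory $G^\infty$. Since $y_k\rho_k\to\infty$, the bound in \eqref{pick} gives
\[
\|G^\infty(-iy)\|\leq2\Big(\frac R{R+y}\Big)^{1/2}\qquad\text{for all } y>0\,.
\]
A nonzero polynomial cannot tend to zero along a ray, so this case is impossible.

\smallskip
\textbf{Case $R_k\to\infty$.}
Let $y_k/d_k\to y\in[0,\infty]$. By \eqref{pick}, the functions
\[
f_k(\zeta)=\rho_k^{-4}\,G_{11}(s_k+d_k\zeta)
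\]
converge locally uniformly on $-2y-1<\im\zeta<1$ to a holomorphic function $f$, which is bounded on $\R$. We shall prove that $f$ is a nonzero polynomial.

Let $\zeta_k\to\zeta$ with $|\zeta|<1/2$. By \eqref{pick}, the trajectories
\[
\xi\mapsto\rho_k^{-1}*G(s_k+d_k\zeta_k+\xi/\rho_k)
\]
are uniformly bounded on the discs $|\xi|<R_k/4$. Any limit is entire and bounded, hence it is a constant $G_*$. We have $G_*\in\cN_3$ by Lemma~\ref{lem-limit}, and $(G_*)_{11}=f(\zeta)$. By Lemma~\ref{lem-self}, $G_*$ is either $0$ or the Gram matrix of a null parabola. For $\zeta_k=0$ we have $\|G_*\|=1$, and therefore $f(0)\neq0$.

Fix a closed disc $\Delta\subset\{|\zeta|<1/2\}$, centered at $0$, on which $f\neq0$. Put $v_k(\zeta)=u(s_k+d_k\zeta)$. For any convergent sequence $\zeta_k\in\Delta$, Lemma~\ref{lem-isol} applies to the rescaled solutions $\rho_k^{-1}u(s_k+d_k\zeta_k+\xi/\rho_k)$. Their invariant $\cI$ is $\rho_k^{-2N}\cI(u)$, so the coefficients $a_i$ in that lemma are $O(\rho_k^{-N})$. Returning to the variable $\zeta$, we find that for large $k$
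\begin{equation}\label{lin}
v_k^{(N-1)}=\sum_{i=0}^2b_{k,i}\,v_k^{(i)}\quad\text{on }\Delta\,,
\end{equation}
with holomorphic coefficients
\[
b_{k,i}=a_iR_k^{N-1-i}=O\big(d_k^{N-1-i}\rho_k^{-1-i}\big)\,.
\]
By \eqref{pick}, these coefficients tend to $0$ uniformly on $\Delta$.

Let $M_k$ be the maximum of $|v_k^{(i)}(0)\cdot v_k^{(j)}(0)|$ over $0\leq i,j\leq N-2$. Then
\begin{equation}\label{Mk}
M_k\geq d_k^2\rho_k^4\,|f_k(0)|\to\infty\,.
\end{equation}
The fundamental solutions of \eqref{lin} at $0$ converge to the monomials $\zeta^i/i!$. Hence the functions $v_k(\zeta)\cdot v_k(\zeta')/M_k$ converge to a nonzero symmetric polynomial $\Gamma(\zeta,\zeta')$, whose coefficient matrix has rank at most $3$. We can thus write $\Gamma(\zeta,\zeta')=v(\zeta)\cdot v(\zeta')$ for a polynomial $v:\C\to\C^3$. Since $v_k\cdot v_k=c$, it follows from \eqref{Mk} that $v\cdot v=0$.

If $v'\cdot v'$ vanished identically, then $v$ and $v'$ would span an isotropic subspace of $\C^3$, which has dimension at most $1$. Then $v$ would take values in a fixed isotropic line, and $\Gamma$ would be zero. So $v'\cdot v'$ is a nonzero polynomial. On the other hand,
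\[
v'\cdot v'=\lim_{k\to\infty}\frac{d_k^2\rho_k^4}{M_k}\,f_k\,,
\]
and the numerical factors are bounded by \eqref{Mk}. Therefore $f$ is a nonzero multiple of $v'\cdot v'$, as we wanted.

Since $f$ is bounded on $\R$, it is a nonzero constant. If $y=\infty$, however, \eqref{pick} gives $f(-it)\to0$ as $t\to+\infty$. If $y<\infty$, then
\[
f(-iy)=\lim_{k\to\infty}\rho_k^{-4}\,G_{11}(\re s_k)=0\,.
\]
This contradiction proves \eqref{claim} and completes the proof.
\end{proof}

Corollary~\ref{cor-class} now follows from Theorems~\ref{th-tri} and \ref{th-three} and Proposition~\ref{prop-helix}.

\section{Polyharmonic Hopf cylinders}\label{sec-hopf}

The argument of Section~\ref{sec-tri} also applies to a family of surfaces governed by a single curvature function. The Bianchi-Cartan-Vranceanu space $M^3_{m,\ell}$ is the total space of a Riemannian submersion onto $M^2(4m)$, with unit Killing fibers and bundle curvature $\ell/2$. A \emph{Hopf cylinder} is the preimage of a curve in the base. It is $r$-harmonic if its $r$-tension field $\tau_r$ vanishes. By \cite{Maeta1}, $\tau_r$ is the sum of $\overline\Delta^{\,r-1}\tau$ and of terms which are linear in the ambient curvature. Here $\tau$ is the tension field and $\overline\Delta$ is the rough Laplacian.

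Montaldo, Oniciuc and Ratto \cite{MOR} proved the case $r=3$ of the next theorem.

\begin{theorem}\label{th-hopf}
For every $r\geq2$, an $r$-harmonic Hopf cylinder in $M^3_{m,\ell}$ has constant mean curvature.
\end{theorem}

Let $\kappa$ be the geodesic curvature of the base curve. Theorem 6.1 of \cite{MOR} states that a Hopf cylinder with constant $\kappa\neq0$ is $r$-harmonic if and only if
\[
\kappa^4+\Big(\frac{3r\ell^2}{4}-4m(r-1)\Big)\kappa^2-\frac{\ell^2}{2}\,(4m-\ell^2)=0\,.
\]
By Theorem~\ref{th-hopf}, these are all the non-minimal $r$-harmonic Hopf cylinders.

\begin{proof}[\bf Proof of Theorem~\ref{th-hopf}]
Let $X$, $E_3$ and $\eta$ be the horizontal tangent, vertical and normal unit vector fields along the cylinder. By \cite[Lemma 4.1]{MOR} we have $\tau=-\kappa\eta$ and
\[
\overline\nabla_XX=-\kappa\eta\,,\qquad \overline\nabla_X\eta=\kappa X-\tfrac\ell2E_3\,,
\]
and all the other connection coefficients in this frame are constant multiples of $\ell$. The components of the ambient curvature are linear combinations of $m$ and $\ell^2$.

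Give $\kappa^{(j)}$, $\ell$ and $m$ the weights $j+1$, $1$ and $2$. The components of $\tau_r$ are then polynomials in these quantities, homogeneous of weight $2r-1$. The normal component is $\pm\kappa^{(2r-2)}$ plus terms containing only lower derivatives. In particular, $\kappa$ is analytic.

Consider the largest disc, with a given real center, on which $\kappa$ is holomorphic. We claim that
\[
\rho=\max_{0\leq j\leq2r-3}|\kappa^{(j)}|^{1/(j+1)}
\]
is bounded on this disc. If $\rho_k=\rho(s_k)\to\infty$, the functions $\rho_k^{-1}\kappa(s_k+s/\rho_k)$ solve $\tau_r=0$ with parameters $\ell/\rho_k$ and $m/\rho_k^2$. A subsequence converges near $0$ to a function $\kappa_\infty\not\equiv0$ which solves $\tau_r=0$ with $\ell=m=0$.

For these parameters the equation is $\overline\nabla_X^{\,2r-1}X=0$, and $\overline\nabla_X(X\pm i\eta)=\pm i\kappa(X\pm i\eta)$. So both functions $\exp(\pm i\int\kappa_\infty)$ are annihilated by $(d/ds)^{2r-1}$. They are polynomials with product $1$, hence constants. This gives $\kappa_\infty\equiv0$, a contradiction.

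Thus $\rho$ is bounded, and the normal equation shows that the disc is $\C$. By Liouville's theorem $\kappa$ is constant.
\end{proof}

\end{document}
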